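\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
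\newcommand{\BNC}{\mathcal{BNC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oprod}{{\textstyle\prod^{\chi}}}

\begin{document}

\title[Hilbert space models for conditional bi-freeness]{Hilbert space models for conditionally bi-free independence with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Skoufranis proved that a family of pairs of algebras has vanishing mixed operator-valued bi-free and conditionally bi-free cumulants exactly when it can be modelled on an algebraic free product. We extend their theorem to amalgamation over bimodules and prove its Hilbert space form: if each pair is positive, then the free product can be given a positive semidefinite inner product on which the faces act by $*$-representations. The only assumption on the base is a density condition, which holds for all $C^*$-algebras and is necessary and sufficient over $\bC[x]$. This settles a positivity question of Katsimpas and Skoufranis. We also show that positivity of the second expectation is rigid, and characterize it for identically distributed sequences over a factor.
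\end{abstract}

\maketitle

\section{Introduction}

Voiculescu \cite{V} introduced bi-free independence to describe algebras acting on the two ends of a reduced free product. Charlesworth, Nelson, and Skoufranis proved that it is equivalent to the vanishing of the mixed cumulants of Mastnak and Nica \cite{MN}, first over the scalars \cite{CNS1} and then over an algebra $\B$ \cite{CNS2}. Gu and Skoufranis \cite{GS1,GS2} merged this theory with the conditional freeness of \cite{BLS}. The main theorem of \cite{GS2} concerns expectations $\bE$ and $\bF$ with values in algebras $\B\subset\D$. It states that a family is conditionally bi-free (c-bi-free) if and only if two families of mixed cumulants vanish. Since then Charlesworth \cite{C} has found alternating moment conditions, and Liu and Zheng \cite{LZ} have extended the scalar theory to graph products.

The amalgamated theorems are algebraic, and the free product they provide has no inner product. For a single face, positivity of $\bE$ is classical \cite[Theorem 3.5.6]{S}, and positivity of $\bF$ is Boca's theorem \cite{B}, which motivates the setting of \cite[Remark 3.7]{GS2}. For two faces much less is known. Katsimpas and Skoufranis \cite[Section 6]{KS} asked whether the amalgamated bi-free product preserves positivity and their other analytic axioms, and obtained a partial result for bi-semicircular operators. Gu, Hasebe, and Skoufranis \cite{GHS} showed by example that $\bF$ can fail to be positive, even over $\bC$.

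The purpose of this paper is to strengthen the theorem of Gu and Skoufranis so that it produces a Hilbert space model, and to find the limits of such a statement. We work over a bimodule rather than an algebra. This includes arbitrary von Neumann algebras, where the expectation of a product of left and right operators need not be an element of $\B$.

Five sections follow. Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:spaces} defines probability spaces, cumulants, and free product models over bimodules.

Section \ref{sec:cumulants} proves that a model exists if and only if mixed cumulants vanish (Theorem \ref{thm:alg}). This contains \cite[Theorem 6.4]{GS2}. The proof passes through an inclusion--exclusion form of Charlesworth's condition.

Section \ref{sec:first} contains the main result, Theorem \ref{thm:main}. If the base is regular (Definition \ref{def:pos}) and each pair is positive, then mixed cumulants vanish if and only if there is a Hilbert model. Regularity is automatic when the base algebras act boundedly. Hence the product considered in \cite{KS} is always positive, and it satisfies all of their axioms over a $C^*$-algebra with a faithful trace (Corollary \ref{cor:KS}). Unlike for one face, some assumption on the base is unavoidable. Over $\bC[x]$ with the trace given by a measure $\mu$, positivity is always preserved if and only if the polynomials are dense in $L^2((1+x^2)^n\mu)$ for every $n$ (Theorem \ref{thm:sharp}).

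Section \ref{sec:second} studies $\bF$. When $\B=\D$ is a factor, only three types of family can have positive $\bF$ (Theorem \ref{thm:three}). For infinite identically distributed sequences this yields an exact criterion (Corollary \ref{cor:iid}), and Theorem \ref{thm:general} gives a decomposition of such sequences over any base. In one range of the third type we have no closed criterion for general families. Example \ref{ex:kesten} shows that positivity there depends on an operator norm in a free product.

\section{Preliminaries}\label{sec:prelim}

We collect here the combinatorial notation and the known results used later. All algebras and representations are unital, and $s$ always denotes one of the two sides $\ell,r$.

\subsection{Bi-non-crossing partitions}

Given $\chi:\{1,\dots,n\}\to\{\ell,r\}$, the order $\prec$ lists the left positions increasingly and then the right positions decreasingly. Its intervals are the \emph{$\chi$-intervals}, and its non-crossing partitions form $\BNC(\chi)$. A block is \emph{interior} if it lies between two elements of another block, and \emph{exterior} otherwise. A set is \emph{one-sided} if $\chi$ is constant on it, and \emph{two-sided} otherwise. The two-sided blocks of $\pi\in\BNC(\chi)$, if there are any, are nested, and exactly one of them is exterior.

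Suppose that $\chi$-intervals $J_1\prec\dots\prec J_m$ partition $\{1,\dots,n\}$, and let $J_t$ be the first that contains a right position ($t=m+1$ if none does). For operators $x_j$ attached to these intervals, put
\[
\oprod x_j=x_1\cdots x_{t-1}\;x_mx_{m-1}\cdots x_t .
\]
Only $J_t$ can be two-sided.

Let $K$ be a set of \emph{colours}. For $\omega:\{1,\dots,n\}\to K$, write $\pi\le\omega$ if $\omega$ is constant on each block of $\pi$. The \emph{runs} of $\omega$ are the maximal $\chi$-intervals on which it is constant. A \emph{string} is a finite, possibly empty, sequence of colours in which neighbours are distinct.

\subsection{Conditional bi-freeness over algebras}\label{sub:GS}

In \cite{GS2}, an algebra $\A$ contains commuting copies $\{L_b\}$ and $\{R_b\}$ of $\B$ and $\B^{\mathrm{op}}$. Left operators commute with all $R_b$, and right operators with all $L_b$. There are unital linear maps $E:\A\to\B$ and $F:\A\to\D\supset\B$ such that $E(L_bR_{b'}T)=bE(T)b'$ and $E(TL_b)=E(TR_b)$, and likewise for $F$.

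Let $\Y_k=\B\oplus\Y_k^\circ$ be $\B$-bimodules, with bimodule maps $\fq_k:\Y_k\to\D$ extending the identity of $\B$. Their c-free product \cite[Construction 3.6]{GS2} is the sum over all strings of
\[
\X_\emptyset=\B,\qquad \X_{k_1\cdots k_m}=\Y_{k_1}^\circ\otimes_\B\dots\otimes_\B\Y_{k_m}^\circ,
\]
with $\fq(y_1\otimes\dots\otimes y_m)=\fq_{k_1}(y_1)\cdots\fq_{k_m}(y_m)$. Right module maps of $\Y_k$ act on the first leg of $\X_w\oplus\X_{kw}=\Y_k\otimes_\B\X_w$. Left module maps act on the last leg of $\X_w\oplus\X_{wk}=\X_w\otimes_\B\Y_k$. A family is c-bi-free over $(\B,\D)$ if its moments are realized in this way, with $L_b$ and $R_b$ acting by the module structure.

\subsection{Positivity}\label{sub:facts}

We use the following facts.
\begin{itemize}
\item[(F1)] \cite[Theorem 3.1]{B}. Let $C^*$-algebras $\mathcal C_k\supset\B$ have conditional expectations $E_k$ onto $\B$ and unital completely positive $\B$-bimodule maps $F_k$ into a $C^*$-algebra $\D\supset\B$. On their amalgamated free product, the unital bimodule map with $a_1\cdots a_m\mapsto F_{k_1}(a_1)\cdots F_{k_m}(a_m)$ for alternating $a_i\in\ker E_{k_i}$ is completely positive.
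\item[(F2)] \cite[Proposition IV.4.23]{T}. If completely positive maps $\Phi,\Psi$ have commuting ranges, then $a\otimes c\mapsto\Phi(a)\Psi(c)$ is completely positive on the maximal tensor product.
\item[(F3)] See \cite{A,BD}. A measure $\nu$ on $\bR$ with all moments is determinate if and only if the polynomials are dense in $L^2((1+x^2)\nu)$. An indeterminate moment sequence has representing measures $\nu$ for which the polynomials are dense in $L^2(\nu)$, and all such $\nu$ have discrete support.
\end{itemize}

\section{Conditionally bi-free families over bimodules}\label{sec:spaces}

This section extends the structures of Subsection \ref{sub:GS}. It is convenient to write the right action as a second representation commuting with the first.

\subsection{Probability spaces}

\begin{defn}\label{def:space}
A \emph{base} consists of algebras $\B_s\subset\D_s$, vector spaces $\M\subset\N$, and commuting representations of $\D_\ell$ and $\D_r$ on $\N$. We require that $\B_s\M\subset\M$ and that no non-zero element of $\D_s$ annihilates $\M$.

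A \emph{probability space} over this base is an algebra $\A$, with subalgebras $\A_s$ containing copies of $\B_s$, and with linear maps $\bE:\A\to\L(\M)$ and $\bF:\A\to\L(\M,\N)$, such that:
\begin{enumerate}
\item $\A_\ell$ commutes with $\B_r$, and $\A_r$ commutes with $\B_\ell$;
\item $\bE$ and $\bF$ are bimodule maps over both $\B_\ell$ and $\B_r$, and $\bE(1)\eta=\bF(1)\eta=\eta$ for $\eta\in\M$;
\item for $a\in\A_s$, the maps $\bE(a)$ and $\bF(a)$ are given by elements of $\B_s$ and $\D_s$, with which we identify them.
\end{enumerate}
A \emph{pair of faces} consists of algebras $\B_s\subset\A_{k,s}\subset\A_s$ for $s=\ell,r$. We write $\A_k$ for the algebra they generate. An element $a$ of a face is \emph{centred} if $\bE(a)=0$.
\end{defn}

\begin{exam}\label{ex:GS}
In Subsection \ref{sub:GS}, take $\M=\B$ and $\N=\D$ with the actions by left and right multiplication, and put $\bE(T)b=E(TL_b)$ and $\bF(T)b=F(TL_b)$. For a left operator $a$ we have $E(aL_b)=E(R_ba)=E(a)b$. The other conditions are checked in the same way.
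\end{exam}

\begin{exam}
Let $H$ be a Hilbert bimodule over a von Neumann algebra $\B$, and let $V,W:L^2(\B)\to H$ be bimodule isometries. Take $\M=\N=L^2(\B)$, let $\A_\ell$ and $\A_r$ be the commutants in $\A=B(H)$ of the right and left actions, and put $\bE(T)=V^*TV$ and $\bF(T)=W^*TW$. No trace is needed. Even when $\B$ has a trace, $\bE(T)1$ need not lie in $\B$, so this is not a case of Example \ref{ex:GS}.
\end{exam}

\subsection{Cumulants}

A \emph{word} is a tuple $Z=(Z_1,\dots,Z_n)$ together with a map $\chi$ such that $Z_p\in\A_{\chi(p)}$. We write $Z_J$ for the subword on $J$, and $Z_\ell,Z_r$ for the subwords of left and right letters. Inside an expectation, or applied to a vector, a word stands for the product of its letters.

Consider multilinear functions of words that take values in $\D_s$ on one-sided words of side $s$, and in $\L(\M,\N)$ on two-sided words. Such a function is \emph{balanced} if each $b\in\B_s$ can be
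\begin{itemize}
\item passed from the right of a letter of side $s$ to the left of the next letter of that side,
\item pulled out on the left from the first letter of side $s$, and
\item pulled out on the right from the last letter of side $s$.
\end{itemize}
Both $\bE$ and $\bF$ are balanced.

Let $J$ be a $\chi$-interval. Let $x\in\B_s$ if $J$ is one-sided of side $s$, and $x\in\L(\M)$ otherwise. To \emph{contract $J$ to $x$}, delete the letters of $J$. If $J$ is one-sided, put $x$ in their place and absorb it into a neighbouring letter of side $s$. If there is no such letter, or if $J$ is two-sided, multiply the value of the remaining expression by $x$ on the right. For balanced functions, the choice of neighbour and the order in which disjoint intervals are contracted do not matter.

Let $\kappa$ and $\K$ be balanced, with $\kappa$ taking its values in $\B_s$ and $\L(\M)$. For $\pi\in\BNC(\chi)$, contract each interior block to its value under $\kappa$, innermost blocks first. The exterior blocks are then $\chi$-intervals. Let $\K_\pi(Z)$ be the product $\oprod$ of their values under $\K$, followed by any factor placed on the right. Define $\kappa_\pi$ by using $\kappa$ in place of $\K$. These functions are again balanced. Therefore the relations
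\begin{equation}\label{eq:mc}
\bE(Z)=\sum_{\pi\in\BNC(\chi)}\kappa_\pi(Z),\qquad \bF(Z)=\sum_{\pi\in\BNC(\chi)}\K_\pi(Z)
\end{equation}
define balanced functions $\kappa$ and $\K$ by recursion on the length. These are the \emph{cumulants}. In Example \ref{ex:GS}, this is the recursion of \cite[Definition 4.7]{GS2}: the elements $\kappa(Z)b$ and $\K(Z)b$ are the cumulants of \cite{GS2}, with the last letter multiplied by $L_b$ or $R_b$.

Fix a family of pairs of faces indexed by $K$. A word is \emph{coloured} by $\omega$ if $Z_p\in\A_{\omega(p),\chi(p)}$ for all $p$. It is \emph{pure} if $\omega$ is constant, and \emph{mixed} otherwise.

\subsection{Free product models}

We isolate the properties of the c-free product that will be needed.

\begin{defn}
A \emph{pre-model} of the family is a vector space $\X=\bigoplus_w\X_w$ graded by strings, with $\X_\emptyset=\M$, together with representations of all the faces on $\X$ and a linear map $\fq:\X\to\N$ extending the identity of $\M$. Writing $\fp$ for the projection onto $\M$, we require the following.
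\begin{itemize}
\item[(M1)] All faces of side $s$ induce the same action of $\B_s$. This action extends the one on $\M$, preserves the grading, and commutes with $\fq$ and with the faces of the other side.
\item[(M2)] If $a\in\A_{k,\ell}$ and $w$ does not begin with $k$, then $a$ preserves $\X_w\oplus\X_{kw}$, and
\[
ax-\bE(a)x\in\X_{kw},\qquad \fq(ax)=\bF(a)\fq(x)\qquad(x\in\X_w).
\]
The same holds for $a\in\A_{k,r}$, with $wk$ in place of $kw$, if $w$ does not end with $k$.
\item[(M3)] $\A_{j,\ell}$ and $\A_{k,r}$ commute on $\X_w$, unless $j=k$ and $w\in\{\emptyset,k\}$.
\item[(M4)] $\fp(Z\eta)=\bE(Z)\eta$ and $\fq(Z\eta)=\bF(Z)\eta$ for all pure words $Z$ and $\eta\in\M$.
\end{itemize}
It is a \emph{model} if (M4) holds for all coloured words. The family is \emph{c-bi-free} if it has a model. When $\bF=\bE$ we say \emph{bi-free}.
\end{defn}

The c-free product of Subsection \ref{sub:GS} satisfies (M1)--(M3). Indeed, outside the exceptional case of (M3), each summand lies in some $\Y_j\otimes_\B\X_u\otimes_\B\Y_k$, where the two faces act on different legs. For a general base we use upper triangular matrices, which also appear in bi-free probability in \cite{BBGS}.

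\begin{cons}\label{cons}
Let $\Y_k$ be the quotient of $\A_k\otimes\M$ by the relations $Tb\otimes\eta=T\otimes b\eta$ for $b\in\B_\ell\cup\B_r$. It is an $\A_k$-module containing $\M=1\otimes\M$. Put $\fp_k(T\otimes\eta)=\bE(T)\eta$, $\fq_k(T\otimes\eta)=\bF(T)\eta$, and $\Y_k^\circ=\ker\fp_k$. Set
\[
\widetilde\B=\B_\ell\oplus\M\oplus\B_r,\qquad \widetilde\D=\D_\ell\oplus\N\oplus\D_r,\qquad \widetilde\Y_k=\A_{k,\ell}\oplus\Y_k\oplus\A_{k,r}.
\]
The rule $(a,y,c)(a',y',c')=(aa',\,ay'+c'y,\,c'c)$ makes $\widetilde\B\subset\widetilde\D$ algebras and $\widetilde\Y_k$ a $\widetilde\B$-bimodule. The maps $(\bE,\fp_k,\bE)$ and $(\bF,\fq_k,\bF)$ are bimodule maps into $\widetilde\B$ and $\widetilde\D$ which fix $\widetilde\B$. So we may form the c-free product $\widetilde\X$ of the $\widetilde\Y_k$.

Let $T\in\A_{k,\ell}$ act on $\widetilde\Y_k$ by the right module map $(a,y,c)\mapsto(Ta,Ty,0)$, and let $T\in\A_{k,r}$ act by the left module map $(a,y,c)\mapsto(0,Ty,Tc)$. On $\widetilde\X$, the units of the faces act as left multiplication by $(1,0,0)$ and right multiplication by $(0,0,1)$. Hence the faces act unitally on
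\[
\X=(1,0,0)\,\widetilde\X\,(0,0,1).
\]
This space inherits (M1)--(M3) from $\widetilde\X$, and (M4) holds because $\X_\emptyset\oplus\X_k=\Y_k$. Thus every family has a pre-model.
\end{cons}

\begin{rem}\label{rem:product}
The construction uses only the individual pairs, so these may come from different spaces over one base. Let $\A$ be the universal algebra generated by the faces, in which the copies of $\B_s$ are identified and commute with the opposite faces. Let $\A_s$ be generated by the faces of side $s$, and define $\bE$ and $\bF$ on $\A$ by the formulae in (M4). Since $\A_s$ is spanned by $\B_s$ and alternating products of centred elements, (M2) gives Definition \ref{def:space}(3). We call $\A$ the \emph{c-bi-free product} of the pairs. It inherits an involution if the faces have compatible involutions.
\end{rem}

\section{Vanishing of mixed cumulants}\label{sec:cumulants}

We now show that pre-models and vanishing mixed cumulants impose the same recursion on moments.

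\begin{nota}
Let $Z$ be a coloured word with runs $J_1\prec\dots\prec J_m$ of colours $k_1,\dots,k_m$. For $S\subset\{1,\dots,m\}$, let $Z^S$ be the expression obtained by contracting $J_j$ to $\bE(Z_{J_j})$ for every $j\in S$.
\end{nota}

The next lemma adapts a scalar computation of Charlesworth and an observation of Zhong, both found in \cite[Section 3]{C}.

\begin{lem}\label{lem:normal}
Let $\X$ be a pre-model, $\eta\in\M$, and $\{2,\dots,m-1\}\subset I\subset\{1,\dots,m\}$. Put $Y_j=Z_{J_j}-\bE(Z_{J_j})$ for $j\in I$, and $Y_j=Z_{J_j}$ otherwise. Then
\begin{equation}\label{eq:normal}
\sum_{S\subset I}(-1)^{|S|}Z^S\eta=\big(\oprod Y_j\big)\eta .
\end{equation}
This vector lies in the sum of those $\X_u$ for which $u$ arises from $k_1\cdots k_m$ by deleting some, possibly none, of the $k_j$ with $j\notin I$.
\end{lem}

\begin{proof}
Apply the factors on the right-hand side one at a time. By (M2) and (M4), the first factor $Y_j$ sends $\M$ into $\M\oplus\X_{k_j}$, and into $\X_{k_j}$ if $j\in I$. Only the two extreme runs can lie outside $I$. So each later factor meets strings which are empty, or which carry the colour of the neighbouring run at the relevant end. By (M2) it adjoins its own colour, and it can leave a string unchanged only if its index is not in $I$. Hence the right-hand side lies in the stated subspace.

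We prove \eqref{eq:normal} by induction on the length of $Z$. It is immediate if the letters occur run by run, in the order of $\oprod$. That order agrees with the given one on each side and within each run. It can therefore be reached by swapping adjacent letters of opposite sides and different runs. Such a swap does not change the right-hand side, and we must show that it does not change the left.

Let the swapped letters be a left letter $a$ in $J_i$ and a right letter $c$ in $J_j$, so $i<j$. Terms with $i\in S$ or $j\in S$ are unchanged by (M1). If $k_i\ne k_j$, all terms are unchanged by (M3). Otherwise $j\ge i+2$.

The letters following the swapped pair are exactly those lying between $a$ and $c$ for $\prec$. They form a shorter word $Z'$, whose runs are $J_{i+1},\dots,J_{j-1}$, possibly preceded by part of $J_i$ and followed by part of $J_j$. The runs before $J_i$ and after $J_j$ are one-sided and precede the swapped pair. Sum first over $S\cap\{i+1,\dots,j-1\}$. The change caused by the swap becomes a sum of terms $\pm T(ac-ca)x$, where $x$ is the vector \eqref{eq:normal} for $Z'$ with exactly $J_{i+1},\dots,J_{j-1}$ centred. By induction, every string occurring in $x$ contains the colour $k_{i+1}\neq k_i$. Thus $(ac-ca)x=0$ by (M3).
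\end{proof}

\begin{thm}\label{thm:alg}
For a family of pairs of faces over any base, the following are equivalent.
\begin{enumerate}
\item The family is c-bi-free.
\item $\kappa(Z)=0$ and $\K(Z)=0$ for all mixed words $Z$.
\item For every coloured word, with $S$ ranging over all subsets of $\{1,\dots,m\}$,
\begin{equation}\label{eq:centred}
\sum_S(-1)^{|S|}\bE(Z^S)=0,\qquad \sum_S(-1)^{|S|}\bF(Z^S)=\oprod(\bF-\bE)(Z_{J_j}).
\end{equation}
\end{enumerate}
If these hold, every pre-model is a model.
\end{thm}

\begin{proof}
Apply $\fp$ and $\fq$ to \eqref{eq:normal} with $I=\{1,\dots,m\}$. By (M2) and (M4), the moments of any pre-model satisfy \eqref{eq:centred}. For a mixed word, \eqref{eq:centred} expresses the term $S=\emptyset$ through moments of shorter words. Hence (1) implies (3), and (3) implies that every pre-model is a model. By Construction \ref{cons}, (3) implies (1).

For pure words \eqref{eq:centred} is trivial. Let $Z$ be mixed, and suppose that all mixed cumulants of smaller length vanish. We claim that
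\begin{equation}\label{eq:defect}
\sum_S(-1)^{|S|}\bF(Z^S)=\K(Z)+\oprod(\bF-\bE)(Z_{J_j}).
\end{equation}
This identity and its special case $\bF=\bE$ give the equivalence of (2) and (3) by induction.

Call a run \emph{isolated} in $\pi$ if it is a union of blocks. By \eqref{eq:mc}, $\bF(Z^S)=\sum_\pi\K^S_\pi(Z)$. Here $\pi$ ranges over the partitions in which the runs indexed by $S$ are isolated, and $\K_\pi^S$ is formed like $\K_\pi$ but with $\kappa$ on all blocks inside those runs. We collect the terms on the left of \eqref{eq:defect} according to $\pi$.

The one-block partition contributes $\K(Z)$. Every other $\pi\not\le\omega$ contributes zero by assumption. The partitions in which all runs are isolated together contribute $\oprod(\bF-\bE)(Z_{J_j})$.

In the remaining case, $\pi\le\omega$ and some block meets two runs $J_i$ and $J_j$ with $i<j$. Choose these with $j-i$ minimal. Then $j\ge i+2$. A block meeting $J_{i+1}$ is nested in the chosen block, so by minimality it meets no other run. Thus $J_{i+1}$ is isolated and all its blocks are interior. Adding $i+1$ to $S$, or removing it, does not change $\K^S_\pi(Z)$. The terms of $\pi$ therefore cancel.
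\end{proof}

In Example \ref{ex:GS}, the c-free product of the modules given by \cite[Theorem 3.5]{GS2} is a pre-model. So the two definitions of c-bi-freeness agree there, and we recover \cite[Theorem 6.4]{GS2}.

\section{Hilbert models}\label{sec:first}

In this section $\A$ is a $*$-algebra, and the $\B_s$ and the faces are $*$-subalgebras. The space $\M$ has a positive semidefinite inner product, for which the $\B_s$ act by $*$-representations.

\begin{defn}\label{def:pos}
A matrix over $\B_s$ is \emph{positive} if it is a finite sum of matrices $[b_i^*b_j]$.
\begin{enumerate}
\item $\bE$ is \emph{positive} on a $*$-subalgebra if $\sum_{i,j}\ip{\bE(T_i^*T_j)\eta_j}{\eta_i}\ge0$ for all $T_i$ in that subalgebra and $\eta_i\in\M$.
\item The $k$th pair is \emph{positive} if $\bE$ is positive on $\A_k$, and all matrices $[\bE(a_i^*a_j)]$ with $a_i\in\A_{k,s}$ are positive over $\B_s$.
\item The base is \emph{regular} if, for all $n$ and all positive $\alpha\in M_n(\B_\ell)$ and $\beta\in\B_r$, the space $(1+\alpha)\M^n$ is dense in $\M^n$ for the seminorm $(\sum_i\ip{\beta\eta_i}{\eta_i})^{1/2}$.
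\item A \emph{Hilbert model} is a model with a positive semidefinite inner product extending that of $\M$, for which the $\X_w$ are orthogonal and the faces act by $*$-representations.
\end{enumerate}
\end{defn}

In Example \ref{ex:GS}, with the inner product given by a tracial state $\tau$ on $\B$, condition (1) says that $\tau\circ E$ is a state. If $\M$ is a Hilbert space and the $\B_s$ are $C^*$-algebras, the second half of (2) follows from the first.

The base is regular whenever the $\B_s$ act boundedly on $\M$, since $1+\alpha$ is then invertible on the completion. In a Hilbert model, faces which are $C^*$-algebras act boundedly on the separated completion. No continuity of $\fq$ is asserted.

\subsection{Positivity of the free product}

The usual inner product on a tensor product is not available, because $\Y_k$ need not carry a $\B_s$-valued inner product on either side. We define the form from the moments instead.

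\begin{lem}\label{lem:form}
Let $\X$ be a model of a family of positive pairs, and replace $\X$ by the submodule generated by $\M$. This is again a model, and it has the following properties.
\begin{enumerate}
\item For $w=w_1\cdots w_p\neq\emptyset$, the space $\X_{kw}$ is spanned by vectors of two kinds:
\begin{itemize}
\item $ax$, with $a\in\A_{k,\ell}$ centred and $x\in\X_w$;
\item $c_p\cdots c_1y$, with $c_i\in\A_{w_i,r}$ centred and $y\in\X_k$.
\end{itemize}
Moreover $\M\oplus\X_k$ is spanned by $\A_k\M$.
\item The formula $\ip{T\eta}{T'\eta'}=\ip{\bE(T'^*T)\eta}{\eta'}$ defines a Hermitian form on $\X$. The faces act by $*$-representations, and the $\X_w$ are mutually orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on the length of words, the submodule is spanned by $\M$ and the vectors \eqref{eq:normal} with $I=\{1,\dots,m\}$. These are homogeneous, so the submodule is graded and is a model. Their form gives (1), the first kind occurring when $J_1$ consists of left letters.

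For a word $Z$, let $Z^*=(Z_n^*,\dots,Z_1^*)$. Reversing a word reverses the cyclic order underlying $\prec$, so it induces a bijection $\pi\mapsto\pi^*$ of bi-non-crossing partitions. One may compute $\kappa_\pi(Z)$ by contracting all one-sided blocks, and then multiplying the cumulants of the two-sided blocks in the order in which they occur on either side. This description is symmetric under reversal.

By induction in \eqref{eq:mc}, $\kappa(Z^*)$ is therefore adjoint to $\kappa(Z)$ for pure $Z$, the adjoint being taken in $\B_s$ if $Z$ is one-sided. It follows that $\kappa_{\pi^*}(Z^*)$ is adjoint to $\kappa_\pi(Z)$ whenever $\pi\le\omega$. By Theorem \ref{thm:alg}, $\bE(Z^*)$ is adjoint to $\bE(Z)$ for every coloured word. So the proposed form is Hermitian. It equals $\ip{\fp(T'^*T\eta)}{\eta'}$, which depends only on the vector in the first argument. By symmetry it is well defined, and the faces clearly act by $*$-representations.

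We show that $\X_w\perp\X_u$ for all $u\ne w$, by induction on the length of $w$. For $w=\emptyset$ this holds by definition. For $w=k$, note that the sum of the $\X_u$ with $u\notin\{\emptyset,k\}$ is $\A_k$-invariant and orthogonal to $\M$, hence orthogonal to $\A_k\M$. For longer $w$, each spanning vector in (1) is $ax$, where $a$ is centred, $x\in\X_{w'}$, and $w'$ is $w$ with the colour of $a$ removed from the appropriate end. By (M2), $a^*\X_u$ has no component in $\X_{w'}$ unless $u=w$. The induction hypothesis completes the proof.
\end{proof}

This brings us to the main result.

\begin{thm}\label{thm:main}
A family of positive pairs of faces over a regular base has vanishing mixed cumulants $\kappa$ and $\K$ if and only if it has a Hilbert model. In that case $\bE$ is positive on the $*$-algebra generated by the whole family.
\end{thm}

\begin{proof}
By Theorem \ref{thm:alg}, it suffices to show that the form of Lemma \ref{lem:form} is positive on each $\X_w$. It is positive on $\Y=\M\oplus\X_k$ by hypothesis. Suppose it is positive on $\X_w$, where $w=w_1\cdots w_p$ is non-empty and $w_1\ne k$. We prove that it is positive on $\X_{kw}$.

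Let $v$ range over the products $c_p\cdots c_1$ with $c_i\in\A_{w_i,r}$ centred. Put
\[
\V=\operatorname{span}\{vy: y\in\Y\},\qquad \G=\operatorname{span}\{v\eta:\eta\in\M\}\subset\X_w .
\]
Suppose that $c,c'\in\A_{j,r}$ and that no string occurring in $y$ or $y'$ ends with $j$. By (M2) and orthogonality,
\begin{equation}\label{eq:inner}
\ip{cy}{c'y'}=\ip{\bE(c'^*c)y}{y'},
\end{equation}
and similarly on the left. The matrices $[\bE(c_i^*c_{i'})]$ are positive. Applying \eqref{eq:inner} $p$ times therefore shows that the form is positive on $\V$. It also shows that $\ip{v\eta}{v\eta}=\ip{\beta_v\eta}{\eta}$ for some positive $\beta_v\in\B_r$.

By (M3), each $a\in\A_{k,\ell}$ satisfies $avy=vay$ for $y\in\Y$. Indeed, $c_1$ has a colour other than $k$, and the later $c_i$ act on strings containing $w_1$. Since $v\X_k\subset\X_{kw}$, we obtain
\begin{equation}\label{eq:cross}
a\G\subset\V,\qquad \ip{vy}{ax}=\ip{v\,\fp(a^*y)}{x}\quad(x\in\X_w).
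\end{equation}

By Lemma \ref{lem:form}, every vector of $\X_{kw}$ has the form $z+\sum_{i=1}^na_ix_i$ with $z\in\V$, $a_i\in\A_{k,\ell}$, and $x=(x_i)\in\X_w^n$. Fix $z$, the $a_i$, and $\epsilon>0$, and put $A=\epsilon+[\bE(a_i^*a_j)]$. By \eqref{eq:inner} and \eqref{eq:cross}, there is a $\theta\in\G^n$ such that, for all $x\in\X_w^n$,
\[
Q(x):=\Big\langle z+\sum a_ix_i,\ z+\sum a_ix_i\Big\rangle+\epsilon\|x\|^2=\ip zz+2\operatorname{Re}\ip\theta x+\ip{Ax}x .
\]
We have $\ip{Ax}x\ge\epsilon\|x\|^2$. Also $Q\ge0$ on $\G^n$, because $a_i\G\subset\V$.

The entries of $A$ commute with each $v$. So regularity, applied with $\beta=\beta_v$, shows that $A\G^n$ is dense in $\G^n$. Choose $\zeta_N\in\G^n$ with $\|\theta+A\zeta_N\|\to0$. This sequence is bounded, since $\epsilon\|\zeta_N\|\le\|A\zeta_N\|$. Now
\[
Q(x)=Q(\zeta_N)+\ip{A(x-\zeta_N)}{x-\zeta_N}+2\operatorname{Re}\ip{\theta+A\zeta_N}{x-\zeta_N}.
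\]
The first two terms are non-negative and the third tends to zero. Hence $Q(x)\ge0$, and we let $\epsilon\to0$.
\end{proof}

An \emph{analytical} space in the sense of \cite[Section 3]{KS} is a $*$-algebra $\A$ as in Subsection \ref{sub:GS}, with one expectation $E$ and a tracial state $\tau$ on $\B$, subject to three conditions:
\begin{itemize}
\item $\tau\circ E$ is a state;
\item $\A$ acts boundedly on $L^2(\A,\tau\circ E)$;
\item $E$ is completely positive on the left and right algebras.
\end{itemize}
We understand the last condition as in Definition \ref{def:pos}(2).

\begin{cor}\label{cor:KS}
Given analytical spaces over the same $(\B,\tau)$, the functional $\tau\circ E$ is a state on the bi-free product of their pairs of left and right algebras. If $\B$ is a $C^*$-algebra and $\tau$ is faithful, this product is again analytical.
\end{cor}

\begin{proof}
The algebra $\B$ acts boundedly on $\M=\B$ on the left by assumption, and on the right by traciality. So the base is regular, and Theorem \ref{thm:main} applies to the product in Remark \ref{rem:product}.

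For the second claim, replace each face by its norm closure in the GNS representation of its own space. Take $\M=L^2(\B,\tau)$, with $\bE$ the compression. The product of these pairs has a Hilbert model on which all faces act boundedly. By the recursion \eqref{eq:centred}, its vector state at $1$ gives the moments of $\tau\circ E$. This proves boundedness.

Finally, let $a_i$ be left operators in the product, let $b_i\in\B$, and put $T=\sum a_iL_{b_i}$. Then
\[
\sum_{i,j}\tau(b_i^*E(a_i^*a_j)b_j)=\tau(E(T^*T))\ge0 .
\]
As $\tau$ is faithful, $[E(a_i^*a_j)]\ge0$. The right side is symmetric.
\end{proof}

\subsection{Necessity of regularity}

Over polynomials in one variable, the hypothesis of Theorem \ref{thm:main} is optimal. Condition (1) below holds for the Gaussian law and fails for the log-normal law.

\begin{thm}\label{thm:sharp}
Let $\M=\B=\bC[x]$ with $x=x^*$, and let $\tau$ be integration against a probability measure $\mu$ on $\bR$ with all moments. The following are equivalent.
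\begin{enumerate}
\item The polynomials are dense in $L^2((1+x^2)^n\mu)$ for all $n\geq0$.
\item The base is regular.
\item $\tau\circ E$ is positive on every bi-free product of positive pairs over $\B$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $\alpha,\beta$ be positive. The polynomial $\delta=\det(1+\alpha)$ is at least $1$ on $\bR$, and $(1+\alpha)\M^n\supset\delta\M^n$. For $\eta\in\M$, the integral
\[
\int\beta|\eta-\delta p|^2\,d\mu=\int\beta\delta^2|\eta/\delta-p|^2\,d\mu
\]
can be made arbitrarily small by a choice of polynomial $p$. This gives (2). Theorem \ref{thm:main} shows that (2) implies (3).

Suppose that (1) fails. If $\mu$ is indeterminate, use (F3) to replace it by a measure with the same moments in whose $L^2$-space the polynomials are dense; (1) still fails. So in all cases we may assume that the polynomials are dense in $L^2(\mu)$. Let $n\ge1$ be the first exponent at which density fails. By (F3), $(1+x^2)^{n-1}\mu$ is indeterminate and has discrete support. After translating $x$, we may assume that $0$ is outside the support of $\mu$.

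The weights $x^{2n}$ and $(1+x^2)^n$ are then comparable on the support, so $x^n\bC[x]$ is not dense in $L^2(\mu)$. Let $P$ be the projection onto its closure, and choose a polynomial $\eta$ with $\|P\eta\|<\|\eta\|=1$. The quadratic form $G(q)=\|P(q\eta/x^n)\|^2$ on $\bC[x]$ satisfies
\begin{equation}\label{eq:G}
|\ip{q\eta}p|^2\le G(q)\,\|x^np\|^2,\qquad G(x^n)<1 .
\end{equation}

We choose a real moment functional $h$ on $\bC[x]$, vanishing on odd powers, such that $h(x^{2n})<1$ and $h(q^*q)-G(q)$ is positive definite. First take $G(x^n)<h(x^{2n})<1$. Then adjoin the monomials $x^i$ in the order $i=n-1,\dots,0,n+1,n+2,\dots$. At each step, the only entry of the Gram matrix not yet determined is the new diagonal entry, which contains $h(x^{2i})$. Taking this value large enough keeps the matrix positive definite.

Give $\Y^\circ=\bC[x]^2$ the inner product with
\[
\|(p,q)\|^2=\|x^np\|^2+2\operatorname{Re}\ip{q\eta}p+h(q^*q).
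\]
It is positive definite by \eqref{eq:G}. On the orthogonal sum $\Y=\B\oplus\Y^\circ$, let $R_x$ be multiplication by $x$. Let $L_x$ be multiplication by $x$ on $\B$ and zero on $\Y^\circ$. These are commuting symmetric operators. Define $ap=(p,0)$ for $p\in\B$, and $a=0$ on $\Y^\circ$. Its adjoint vanishes on $\B$ and is given by $a^*(p,q)=x^{2n}p+q\eta$. Put $y=(0,1)$, and let $c$ be the rank one operator $\ip{\,\cdot\,}{a1}\,y/\|a1\|^2$. Then $ca1=y$ and $a^*y=\eta$.

Let the left face be the $*$-algebra generated by $L_x$ and $a$; it commutes with $R_x$. Let the right face be the $*$-algebra generated by $R_x$ and $c$; it commutes with $L_x$. Let $E(T)$ be the component of $T1$ in $\B$.

This pair is positive. First, $\tau\circ E$ is a vector state. Second, the right face preserves $\B$, so $E$ is a $*$-homomorphism on it. Third, elements $T_i$ of the left face satisfy $T_i1=f_i\oplus(g_i,0)$ for some polynomials $f_i,g_i$, and then $E(T_i^*T_j)=f_i^*f_j+(x^ng_i)^*(x^ng_j)$.

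Take a second copy with the two sides exchanged, and mark its objects by primes. Equip the submodule generated by $\B$ in the free product with the form of Lemma \ref{lem:form}. By \eqref{eq:inner} and (M3),
\[
\ip{a'y}{a'y}=\ip{ay'}{ay'}=h(x^{2n}),\qquad \ip{a'y}{ay'}=\ip{a^*y}{a'^*y'}=\|\eta\|^2=1 .
\]
For $T=a'ca-ac'a'$ we get $\tau(E(T^*T))=2h(x^{2n})-2<0$. Thus (3) fails.
\end{proof}

\section{Positivity of the second expectation}\label{sec:second}

We turn to the two-faced analogue of Boca's theorem. For a word $Z$, put
\[
\Sigma(Z)=\bF(Z_\ell)\bF(Z_r),\qquad d(Z)=\bF(Z)-\Sigma(Z),\qquad e(Z)=\bE(Z)-\Sigma(Z),
\]
and extend these linearly to formal combinations of words. In \eqref{eq:mc}, the partitions without two-sided blocks contribute $\Sigma(Z)$ to $\bF(Z)$, and the others contribute $d(Z)$.

\begin{lem}\label{lem:factor}
If the family is c-bi-free and the words $Z,Z'$ have no colour in common, then
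\[
\bF(ZZ')=\Sigma(Z)\bF(Z')+d(Z)\bE(Z'),\qquad \bE(ZZ')=\bE(Z)\bE(Z'),\qquad \Sigma(ZZ')=\Sigma(Z)\Sigma(Z').
\]
\end{lem}

\begin{proof}
The letters of $Z'$ form a $\chi$-interval. So the partitions that contribute to $\bF(ZZ')$ are the unions of a partition $\pi$ of $Z$ and a partition $\pi'$ of $Z'$. If $\pi$ has a two-sided block, all blocks of $\pi'$ are interior and the term is $\K_\pi(Z)\kappa_{\pi'}(Z')$. Otherwise it is $\K_\pi(Z)\K_{\pi'}(Z')$. Summing gives the first identity. The second is the case $\bF=\bE$, and the third follows from the first applied to one-sided words.
\end{proof}

\subsection{Irreducible bases}

In this subsection $\M=\N$ is a Hilbert space, and $\B_s=\D_s$ are $C^*$-algebras which together act irreducibly on it. An example is a factor $\B$ acting on both sides of $L^2(\B)$, in particular $\bC$ or a matrix algebra. We consider a c-bi-free family of at least two pairs whose faces are $C^*$-algebras, and we assume that both $\bE$ and $\bF$ are positive on each $\A_k$.

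\begin{thm}\label{thm:three}
If $\bF$ is positive, or merely self-adjoint, on the algebra generated by the family, then one of the following holds.
\begin{itemize}
\item[(I)] $\bF=\Sigma$ on every pair.
\item[(II)] $\bE=\bF=\Sigma$ on every pair except one.
\item[(III)] There is a $\gamma\in\bR$ such that $\bE-\Sigma=\gamma(\bF-\Sigma)$ on every pair.
\end{itemize}
In cases \emph{(I)} and \emph{(III)} the stated identity holds for all coloured words. Conversely, $\bF$ is positive in case \emph{(I)}, in case \emph{(II)}, and in case \emph{(III)} when $\gamma\ge1$.
\end{thm}

\begin{proof}
Let $Z,Z'$ be pure of colours $j\ne k$. Expand both sides of $\bF(ZZ')=\bF(Z'^*Z^*)^*$ by Lemma \ref{lem:factor}. This gives
\[
\Sigma(Z)\bF(Z')+d(Z)\bE(Z')=\bF(Z)\Sigma(Z')+\bE(Z)d(Z'),
\]
that is, $d(Z)e(Z')=e(Z)d(Z')$. Appending letters from $\B_\ell$ and $\B_r$ to $Z$, we get $d(Z)Te(Z')=e(Z)Td(Z')$ for $T$ in the span of $\B_\ell\B_r$. All operators here are bounded, and this span is weakly dense in $B(\M)$. We may therefore take $T$ of rank one.

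Let $d_k$ be the scalar function $(Z,\eta,\eta')\mapsto\ip{d(Z)\eta}{\eta'}$ on words of colour $k$, and define $e_k$ likewise. We have shown that
\[
d_j\otimes e_k=e_j\otimes d_k\qquad(j\ne k).
\]
If all $d_k$ vanish, we are in case (I). If exactly one $d_j$ is non-zero, then $e_k=0$ for $k\neq j$, which is case (II). If two are non-zero, then $e_k=\gamma d_k$ for all $k$ with a single $\gamma$. It is real because $d$ and $e$ are self-adjoint. This is case (III).

\emph{Case (I).} A partition with a two-sided block has an exterior two-sided block. So $d=0$ on pure words implies, by induction on the length, that $\K$ vanishes on two-sided pure words. Hence $\bF=\Sigma$ on all coloured words. By \eqref{eq:centred}, the restriction of $\bF$ to the faces of either side is the map in (F1). Thus (F2) shows that $\Sigma$ is positive on formal combinations of words, and this is true in all three cases.

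\emph{Case (III).} Since $d$ vanishes on one-sided words, $\bE=\bF$ on each face, and $\kappa=\K$ on one-sided words. Consequently $e(Z)$ and $d(Z)$ are the sums of $\kappa_\pi(Z)$ and $\K_\pi(Z)$ over the partitions with a two-sided block. Each of these partitions has exactly one exterior two-sided block. By induction, $\kappa=\gamma\K$ on two-sided pure words, and so $e=\gamma d$ on all coloured words. If $\gamma\ge1$, then $\bF=\gamma^{-1}\bE+(1-\gamma^{-1})\Sigma$ is positive by Theorem \ref{thm:main}.

\emph{Case (II).} Let $j$ be the exceptional colour. Write $\A^\circ_{k,s}$ for the centred elements of a face, and for a string $u=k_1\cdots k_p$ put
\[
\mathsf L_u=\A^\circ_{k_1,\ell}\otimes_{\B_\ell}\dots\otimes_{\B_\ell}\A^\circ_{k_p,\ell},\qquad
\mathsf R_u=\A^\circ_{k_p,r}\otimes_{\B_r}\dots\otimes_{\B_r}\A^\circ_{k_1,r},
\]
with $\mathsf L_\emptyset=\B_\ell$ and $\mathsf R_\emptyset=\B_r$. With $\Y_j=\M\oplus\Y_j^\circ$ as in Construction \ref{cons}, let
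\[
\X=\bigoplus_{uju'\text{ a string}}\mathsf L_u\otimes_{\B_\ell}(\mathsf R_{u'}\otimes_{\B_r}\Y_j).
\]
The left faces act on $\bigoplus\mathsf L_u$ by the usual free product representation, except that $\A_{j,\ell}$ acts on the leg $\Y_j$ when $u=\emptyset$. The right faces act symmetrically.

In the summand $(u,u')$, give the part coming from $\Y_j^\circ$ degree $uju'$. Give the part coming from $\M$ degree $uu'$, where a colour repeated at the junction is written once. Let $\fq=\fq_j$ on the summand $(\emptyset,\emptyset)$, and $\fq=0$ on the others.

This is a pre-model, and (M1) is clear. When a left operator of colour $k$ acts on the first leg, it links the summands $(u,u')$ and $(ku,u')$. Corresponding parts have degrees $w$ and $kw$, unless $w$ already begins with $k$, in which case both have degree $w$. When it acts on $\Y_j$, it links the degrees $u'$ and $ju'$. Since $\bE=\bF$ on the faces of colour $k\neq j$, this gives (M2). Left and right operators act on different legs unless both act on $\Y_j$, which gives (M3). Finally, pure words of colour $j$ have the correct moments, and those of any other colour have moments $\bE(Z_\ell)\bE(Z_r)$, as (II) requires.

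By Theorem \ref{thm:alg}, $\X$ is a model. Give $\Y_j$ the positive form $\ip{\bF(T'^*T)\eta}{\eta'}$. Give $\mathsf L_u$ and $\mathsf R_{u'}$ the $\B_s$-valued inner products defined by $\bE$, and give $\X$ the orthogonal sum of the interior tensor products. The faces act by $*$-representations, and $\ip{\bF(T)\eta}{\eta'}=\ip{\fq(T\eta)}{\eta'}=\ip{T\eta}{\eta'}$. Hence $\bF$ is positive.
\end{proof}

Pairs are \emph{identically distributed} if their faces are identified by $*$-isomorphisms which fix the $\B_s$ and preserve all pure moments.

\begin{cor}\label{cor:iid}
For an infinite identically distributed family, $\bF$ is positive if and only if there is a $t\in[0,1]$ such that, for all words $Z$ in a single pair,
\[
\bF(Z)=t\,\bE(Z)+(1-t)\,\bF(Z_\ell)\bF(Z_r).
\]
\end{cor}

\begin{proof}
The condition says that we are in case (I), or in case (III) with $\gamma\ge1$. Here (II) implies (I). So it remains to exclude case (III) with $\gamma<1$ and $D=d(Z)\ne0$ for some pure word $Z$.

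Let $T_k$ be the copy of $Z-\bF(Z_\ell)\bF(Z_r)$ in the $k$th pair. Then $\Sigma(T_k)=0$, $\bF(T_k)=D$, and $\bE(T_k)=\gamma D$. Lemma \ref{lem:factor} gives $\bF(T_j^*T_k)=\gamma D^*D$ for $j\neq k$. If $\bF$ is positive, the Schwarz inequality for $T_1+\dots+T_N$ yields
\[
N^2D^*D\le N\,\bF(T_1^*T_1)+\gamma N(N-1)D^*D .
\]
This fails for large $N$.
\end{proof}

For finite families with $\gamma<1$, both outcomes occur.

\begin{exam}\label{ex:kesten}
Over $\bC$, take $N\ge2$ pairs generated by commuting self-adjoint unitaries $a_k,c_k$. On each pair let $\bE$ be the uniform law on $\{\pm1\}^2$, and let $\bF$ have density $1+\rho a_kc_k$, where $-1\le\rho\le1$. This is case (III) with $\gamma=0$.

In the free product of the spaces $L^2(\{\pm1\}^2)$, all left and right operators commute. So $\bF$ is a function on $\Gamma\times\Gamma$, where $\Gamma=(\mathbb Z/2)^{*N}$. By the product formula for $\fq$, it equals $1$ at the identity, $\rho$ at each $(a_k,c_k)$, and $0$ elsewhere. It is positive definite exactly when $1+\rho A\ge0$, where $A$ is the adjacency operator of the $N$-regular tree. The spectrum of $A$ is $[-2\sqrt{N-1},2\sqrt{N-1}]$ \cite{K}. Thus $\bF$ is positive if and only if $2|\rho|\sqrt{N-1}\le1$.
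\end{exam}

\subsection{General bases}

The two summands in Corollary \ref{cor:iid} persist over any base, including that of Example \ref{ex:GS} with $\B\neq\D$.

\begin{thm}\label{thm:general}
Let the $*$-algebra $\A$ be generated by an infinite sequence of identically distributed c-bi-free pairs whose faces are $C^*$-algebras. Let $\varphi$ be a state on $\A$ of the form $g\circ\bF$, with $g$ linear. Then $\varphi=\varphi_0+\varphi_1$ for positive functionals such that $\varphi_1$ factors through $\bE$ and
\[
\varphi_0(Z)=\ip{\Phi_\ell(Z_\ell)\Phi_r(Z_r)\xi_0}{\xi_0},
\]
where $\Phi_\ell,\Phi_r$ are unital completely positive maps with commuting ranges and $\xi_0$ is a vector.
\end{thm}

\begin{proof}
Work in the GNS representation of $\varphi$, with cyclic vector $\xi$. By Theorem \ref{thm:alg}, permutations of the colours preserve moments, so they act by unitaries $U_\sigma$. Let $P$ be the projection onto the space $H$ of invariant vectors, and put $\Phi(T)=PT|_H$. This map is unchanged by permuting colours, and the vectors $\Phi(T)\xi$ are dense in $H$.

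As $\sigma$ moves the colours of $T'$ to infinity, the inner product of $U_\sigma T'\xi$ with any vector of $\A\xi$ is eventually constant. The weak limit is invariant, so it equals $PT'\xi$. If $T$ and $T'$ have disjoint colours, we may let $\sigma$ fix those of $T$, and we obtain $PTT'\xi=PTPT'\xi$. Applying this with a third factor of new colours gives $\Phi(TT')=\Phi(T)\Phi(T')$. Thus $\Phi(\A)$ is a $*$-algebra. By (M3), the images of left words commute with the images of right words.

Put $D(Z)=\Phi(Z)-\Phi(Z_\ell)\Phi(Z_r)$. This equals $\Phi(Z-\widetilde Z)$, where $\widetilde Z$ is $Z$ with its right letters moved injectively to new colours. The span $\mathcal J$ of the $D(Z)$ is self-adjoint. It is an ideal of $\Phi(\A)$, since $\Phi(W)D(Z)=D(WZ)-D(W\widetilde Z)$ for a word $W$ of other colours.

Suppose that $\bE(T)=0$. Take words $W,W'$ so that the four expressions $W$, $Z-\widetilde Z$, $T$, $W'$ have disjoint colours. Then $\bE(TW')=0$, and Lemma \ref{lem:factor} gives
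\[
\bF\big(W(Z-\widetilde Z)TW'\big)=\Sigma(W)\big(\Sigma(Z)-\Sigma(\widetilde Z)\big)\bF(TW')=0 .
\]
Applying $g$ and varying $W$ and $W'$, we conclude that $D(Z)\Phi(T)=0$.

The closed span $H_1$ of $\mathcal JH$ reduces $\Phi(\A)$. Write $\xi=\xi_0+\xi_1$ with $\xi_1\in H_1$ and $\xi_0\perp H_1$, and put $\varphi_i(T)=\ip{\Phi(T)\xi_i}{\xi_i}$. These functionals are positive and sum to $\varphi$. If $\bE(T)=0$, the range of $\Phi(T)$ is orthogonal to $H_1$, so $\varphi_1(T)=0$. Finally $D(Z)\xi_0=0$, which is the formula for $\varphi_0$, with $\Phi_s$ the restriction of $\Phi$ to side $s$.
\end{proof}

\end{document}
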